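\documentclass[10pt]{amsart}
\usepackage{amssymb}

\title[A short proof of CSF for MZV's]{A short proof of the cyclic sum formula \\ for multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Keyprop}[thm]{Key Proposition}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathfrak{H}}

\begin{document}

\begin{abstract}
We derive the cyclic sum formula for multiple zeta values, in the general form stated by Tanaka and Wakabayashi, from the translation invariance of Lebesgue measure on the real line. The proof needs no auxiliary series and no limiting argument. Independently, we use one determinant to reprove that the formula is contained in the linear part of Kawashima's relation.
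\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
Several proofs of the cyclic sum formula (CSF for short) are known. The first, by Hoffman and Ohno~\cite{HO}, applies partial fractions to auxiliary series whose convergence must be established separately; Seki~\cite{S} gives a compact account of it. Ohno and Wakabayashi~\cite{OW} obtained the zeta-star version by a similar method. Tanaka and Wakabayashi~\cite{TW} expressed CSF through operators $\rho_n$ and deduced it from Kawashima's relation~\cite{K}. Later proofs come as special cases of more general results: the cyclic integral-series identity of Hirose, Murahara and Murakami~\cite{HMM}, Kawamura's formula for discrete iterated integrals~\cite{Ka}, and the sandwiched cyclic sum formula of Hirose and Sato~\cite{HS}, which is proved by Stokes' theorem and a limiting argument at the endpoints.

In this note we prove the main theorem of \cite{TW} directly. In suitable coordinates the integrands of the terms of CSF telescope to the difference of two translates of one function, and such a difference has integral zero. Telescoping around a cycle is the idea of \cite{HO}. What we add is the choice of coordinates, which makes it happen pointwise under the integral sign.

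For positive integers $k_1,\ldots,k_l$ with $k_1\ge 2$, the multiple zeta value (MZV) and the multiple zeta-star value (MZSV) are
$$ \zeta(k_1,\ldots,k_l)=\sum_{m_1>\cdots>m_l\ge 1}\frac{1}{m_1^{k_1}\cdots m_l^{k_l}},\qquad
\zeta^{\star}(k_1,\ldots,k_l)=\sum_{m_1\ge\cdots\ge m_l\ge 1}\frac{1}{m_1^{k_1}\cdots m_l^{k_l}}. $$
Following Hoffman~\cite{H}, put $\HH=\Q\langle x,y\rangle$, $\HH^1=\Q+\HH y$, $\HH^0=\Q+x\HH y$ and $z_k=x^{k-1}y$. The linear maps $Z,\overline{Z}\colon\HH^0\to\R$ send $1$ to $1$, and send $z_{k_1}\cdots z_{k_l}$ to $\zeta(k_1,\ldots,k_l)$ and $\zeta^{\star}(k_1,\ldots,k_l)$, respectively. We write $z=x+y$, and $\check{\HH}^1$ for the span of the words that end in $y$ and contain $x$.

The only property of $Z$ that our proof uses is the standard integral representation (see \cite[\S 4]{HO}). If $v_0,\ldots,v_k\in\{x,y\}$ with $v_0=x$ and $v_k=y$, then
\begin{equation}
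Z(v_0\cdots v_k)=\int_{1>t_0>\cdots>t_k>0}\omega_{v_0}(t_0)\cdots\omega_{v_k}(t_k),\qquad \omega_x(t)=\frac{dt}{t},\quad \omega_y(t)=\frac{dt}{1-t}. \label{int}
\end{equation}
It follows by integrating termwise, since $\omega_x$ turns $t^m$ into $t^m/m$ and $\omega_y$ turns $t^m$ into $\sum_{m'>m}t^{m'}/m'$.

The classical form of CSF is the following; it is recovered in \S\ref{sec3} and \S\ref{special}.
\begin{thm}[Hoffman--Ohno, Ohno--Wakabayashi]
Let $k_1,\ldots,k_l$ be positive integers, not all $1$, with sum $k$. Reading subscripts modulo $l$, we have
\begin{align}
\sum_{j=1}^l\sum_{i=1}^{k_j-1}\zeta(k_j-i+1,k_{j+1},\ldots,k_{j+l-1},i)&=\sum_{j=1}^l\zeta(k_j+1,k_{j+1},\ldots,k_{j+l-1}), \label{csf}\\
\sum_{j=1}^l\sum_{i=1}^{k_j-1}\zeta^{\star}(k_j-i+1,k_{j+1},\ldots,k_{j+l-1},i)&=k\zeta(k+1). \label{csfstar}
\end{align}
\end{thm}

\section{Main results}\label{sec2}
We first recall the operators of \cite{TW}. Let $n\ge 1$, and make $\HH^{\otimes(n+1)}$ an $\HH$-bimodule by
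$$ a\diamond(w_1\otimes\cdots\otimes w_{n+1})\diamond b=w_1b\otimes w_2\otimes\cdots\otimes w_n\otimes aw_{n+1}. $$
Let $\mathcal{C}_n\colon\HH\to\HH^{\otimes(n+1)}$ be the derivation into this bimodule with $\mathcal{C}_n(x)=-\mathcal{C}_n(y)=x\otimes z^{\otimes(n-1)}\otimes y$. Then $\rho_n\colon\HH\to\HH$ is $\mathcal{C}_n$ followed by multiplication of the tensor factors. Put $\sgn(x)=1$, $\sgn(y)=-1$ and $\sgn(z)=0$. For $u_1,\ldots,u_k\in\{x,y,z\}$, the Leibniz rule gives at once
\begin{equation}
\rho_n(u_1\cdots u_k)=\sum_{j=1}^k\sgn(u_j)\,x\,u_{j+1}\cdots u_k\,z^{n-1}u_1\cdots u_{j-1}\,y \label{rho}
\end{equation}
(as noted in \cite{STW}). Our aim is the following statement, which is \cite[Theorem 2.1]{TW}.
\begin{thm}\label{main}
The map $Z\rho_n$ vanishes on $\check{\HH}^1$ for every $n\ge 1$.
\end{thm}
By \eqref{rho} we have $\rho_n(w)=\rho_1(z^{n-1}w)$, and clearly $z^{n-1}\check{\HH}^1\subset\check{\HH}^1$. So it is enough to prove
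\begin{Keyprop}\label{key}
If a word $w=u_1\cdots u_k$ in $x,y$ contains both letters, then $Z(\rho_1(w))=0$.
\end{Keyprop}
\begin{proof}
The substitution $t_i=1/(1+e^{a_i})$ turns \eqref{int} into
\begin{equation}
Z(v_0\cdots v_k)=\int_{a_0<\cdots<a_k}\ \prod_{i=0}^k f_{v_i}(a_i)\,da_i,\qquad f_x(a)=\frac{e^a}{1+e^a},\quad f_y(a)=\frac{1}{1+e^a}, \label{line}
\end{equation}
where the $a_i$ range over $\R$. For $u\in\{x,y\}$ we have
\begin{equation}
f_u(a+L)-f_u(a)=\sgn(u)\,(e^L-1)\,f_x(a)f_y(a+L). \label{diff}
\end{equation}
Indeed, for $u=x$ both sides equal $(e^{a+L}-e^a)/\bigl((1+e^a)(1+e^{a+L})\bigr)$, and $f_y=1-f_x$.

Let $(s,g_1,\ldots,g_k)$ range over $D=\R\times(0,\infty)^k$. Read the subscripts of $u_i$ and $g_i$ modulo $k$, and put
$$ L=g_1+\cdots+g_k,\qquad s_i=s+g_1+\cdots+g_i\quad(i\ge 1), $$
so that $s_{i+k}=s_i+L$. For each $j$, the map $(s,g_1,\ldots,g_k)\mapsto(s_j,\ldots,s_{j+k})$ is a volume-preserving bijection from $D$ onto the domain of \eqref{line}. This is because the consecutive differences of $s_j,\ldots,s_{j+k}$ are $g_1,\ldots,g_k$ permuted cyclically, and with these fixed, $s_j$ is a translate of $s$. Hence \eqref{rho} and \eqref{line} give
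$$ Z(\rho_1(w))=\int_D\ \sum_{j=1}^k\sgn(u_j)\,f_x(s_j)\Biggl(\prod_{i=j+1}^{j+k-1}f_{u_i}(s_i)\Biggr)f_y(s_{j+k}). $$
Each summand is absolutely integrable, since its absolute value integrates to an MZV. Put $P_j=\prod_{i=j+1}^{j+k}f_{u_i}(s_i)$ for $0\le j\le k$. By \eqref{diff} with $u=u_j$ and $a=s_j$, the $j$-th summand is $(P_j-P_{j-1})/(e^L-1)$. The sum telescopes, and $P_k$ is $P_0$ with $s$ replaced by $s+L$. By Fubini's theorem,
\begin{equation}
Z(\rho_1(w))=\int_{(0,\infty)^k}\left(\int_{\R}\bigl(P_0(s+L)-P_0(s)\bigr)\,ds\right)\frac{dg_1\cdots dg_k}{e^L-1}. \label{final}
\end{equation}
Fix $g_1,\ldots,g_k$. The factors of $P_0$ lie between $0$ and $1$. One of them is an $f_x$, which decays exponentially as $s\to-\infty$, and one is an $f_y$, which decays exponentially as $s\to+\infty$. So $P_0$ is integrable in $s$, and the inner integral is zero.
\end{proof}
The proof of Theorem \ref{main} is now complete.

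\medskip
The argument of \cite{TW} also locates CSF inside Kawashima's relation. The rest of this section, which Theorem \ref{main} does not depend on, gives a short proof of that fact as well. The harmonic product $\ast$ on $\HH^1$ is the commutative and associative product with unit $1$ and
$$ z_pw\ast z_qw'=z_p(w\ast z_qw')+z_q(z_pw\ast w')+z_{p+q}(w\ast w'). $$
Let $J$ be the span of $\HH y\ast\HH y$, and let $\varphi$ be the automorphism of $\HH$ with $\varphi(x)=z$ and $\varphi(y)=-y$. The linear part of Kawashima's relation~\cite{K} is the assertion that $Z$ vanishes on $x\varphi(J)$. The next statement is \cite[Proposition 2.5]{TW}.
\begin{prop}\label{kaw}
For every $n\ge 1$, the space $\rho_n(\check{\HH}^1)$ is contained in $x\varphi(J)$.
\end{prop}
It rests on a congruence that is obtained in \cite{TW}, with explicit coefficients, by inclusion-exclusion. The coefficients are not needed, and a determinant gives the congruence alone.
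\begin{lem}\label{det}
Let $k_1,\ldots,k_l$ be positive integers with sum $k$, and put $c=\sum_{j=1}^lz_{k_j}\cdots z_{k_{j+l-1}}$, with subscripts modulo $l$. Then $c\equiv(-1)^{l-1}z_k \pmod J$.
\end{lem}
\begin{proof}
We use Hoffman's realization of $\ast$ by quasi-symmetric functions~\cite{H}: the linear map $\theta\colon\HH^1\to\Q[t_1,\ldots,t_k]$ with $\theta(1)=1$ and
$$ \theta(z_{p_1}\cdots z_{p_r})=\sum_{1\le m_1<\cdots<m_r\le k}t_{m_1}^{p_1}\cdots t_{m_r}^{p_r} $$
preserves degrees and satisfies $\theta(w\ast w')=\theta(w)\theta(w')$. It is injective in degree $k$, as one sees from the coefficient of $t_1^{p_1}\cdots t_r^{p_r}$.

Let $B(t)$ be the matrix, indexed by $\mathbb{Z}/l\mathbb{Z}$, whose $(j,j+1)$ entries are $t^{k_j}$ and whose other entries are $0$. Then $\det(I+B(t))=1+(-1)^{l-1}t^k$. Write $(I+B(t_1))\cdots(I+B(t_k))=I+N$. Expanding the product gives
$$ N_{ij}=\sum_{\substack{1\le r\le k\\ i+r\equiv j\ (\mathrm{mod}\ l)}}\theta(z_{k_i}\cdots z_{k_{i+r-1}})\in\theta(\HH y). $$
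Products of two or more entries of $N$ therefore lie in $\theta(J)$, so
$$ \prod_{m=1}^k\bigl(1+(-1)^{l-1}t_m^k\bigr)=\det(I+N)\equiv 1+\tr N\pmod{\theta(J)}. $$
The parts of degree $k$ are $(-1)^{l-1}\theta(z_k)$ on the left and $\theta(c)$ on the right. Since $J$ is graded, the lemma follows.
\end{proof}
\begin{proof}[Proof of Proposition \ref{kaw}]
As before, we may take $n=1$. Put $A_p=z^{p-1}y=-\varphi(z_p)$. By \eqref{rho} and Lemma \ref{det},
$$ \rho_1(A_{k_1}\cdots A_{k_l})=-x\sum_{j=1}^lA_{k_j}\cdots A_{k_{j+l-1}}=(-1)^{l-1}x\varphi(c)\equiv x\varphi(z_k)\pmod{x\varphi(J)}, $$
and the last expression depends only on the degree $k$. Substituting $x=z-y$ writes any word of $\check{\HH}^1$ as a linear combination of products $A_{k_1}\cdots A_{k_l}$ of one degree. The coefficients add up to $0$ because the word contains $x$. Hence its image under $\rho_1$ lies in $x\varphi(J)$.
\end{proof}

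\section{For MZSV's}\label{sec3}
Let $\gamma$ be the automorphism of $\HH$ with $\gamma(x)=x$ and $\gamma(y)=z$, and define the linear map $d$ on $\HH y$ by $d(wy)=\gamma(w)y$. Splitting each inequality $\ge$ in the series for $\zeta^{\star}$ into $>$ and $=$ shows that $\overline{Z}=Zd$ on $x\HH y$. The operators $\overline{\rho}_n$ of \cite[\S 3]{TW}, written out on words, are
$$ \overline{\rho}_n(u_1\cdots u_k)=\sum_{j=1}^k\sgn(u_j)\,x\,\gamma^{-1}(u_{j+1}\cdots u_k)\,y^{n-1}\gamma^{-1}(u_1\cdots u_{j-1})\,y. $$
Comparison with \eqref{rho} shows that $d\overline{\rho}_n=\rho_n$. Theorem \ref{main} therefore gives \cite[Corollary 3.4]{TW}:
\begin{cor}
The map $\overline{Z}\,\overline{\rho}_n$ vanishes on $\check{\HH}^1$ for every $n\ge 1$.
\end{cor}
To obtain \eqref{csfstar}, let $w=z_{k_1}\cdots z_{k_l}$ with some $k_j\ge 2$. The terms of \eqref{rho} for $\rho_1(w)$ that come from the letters $x$ add up to
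$$ S=\sum_{j=1}^l\sum_{i=1}^{k_j-1}z_{k_j-i+1}z_{k_{j+1}}\cdots z_{k_{j+l-1}}z_i. $$
Since $\sgn(z)=0$, the same formula gives $\rho_1(\gamma(w))=d(S)$. Every word occurring in $\gamma(w)-x^k$ contains both letters, so Key Proposition \ref{key} yields
$$ \overline{Z}(S)=Z(\rho_1(\gamma(w)))=Z(\rho_1(x^k))=Z(kx^ky)=k\zeta(k+1). $$

\section{Remarks}
\subsection{Special evaluations}\label{special}
With $w$ and $S$ as in \S\ref{sec3}, formula \eqref{rho} reads
$$ \rho_1(w)=S-\sum_{j=1}^lz_{k_j+1}z_{k_{j+1}}\cdots z_{k_{j+l-1}}, $$
so \eqref{csf} is the equality $Z(\rho_1(w))=0$.

The derivation of \eqref{final} is valid for every nonempty word. For $w=x^k$ the function $P_0$ increases from $0$ to $1$, and for $w=y^k$ it decreases from $1$ to $0$. The inner integral is then $L$ or $-L$, respectively, and
$$ Z(\rho_1(x^k))=-Z(\rho_1(y^k))=\int_0^{\infty}\frac{L}{e^L-1}\,\frac{L^{k-1}}{(k-1)!}\,dL=k\zeta(k+1). $$
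This accounts for the exceptional terms recorded in \cite[\S 1.1]{HS}.

\subsection{An example}
For $w=xy$ we have $\rho_1(w)=xy^2-x^2y$. Here $L=g_1+g_2$, and the proof of Key Proposition \ref{key} becomes
$$ \zeta(2,1)-\zeta(3)=\int_D\frac{f_x(s_1+L)f_y(s_2+L)-f_x(s_1)f_y(s_2)}{e^L-1}=0. $$

\subsection{Comparison with earlier proofs}
Identity \eqref{diff} is the familiar relation between the Fermi and Bose distributions. In the variables of \eqref{int},
$$ \frac{1}{e^{a_k-a_0}-1}=\frac{(1-t_0)\,t_k}{t_0-t_k}. $$
This factor is thus a counterpart of Ohno's factor $1/(m_1-m_{l+1})$ in \cite{HO}, and of the logarithmic form with a pole along the diagonal in \cite{HS}.

The proof in \cite{HO}, also in the form given in \cite{S}, needs two different moves on auxiliary series, one for each letter, and a convergence theorem for those series. Here the single identity \eqref{diff} treats both letters. No convergence theorem is needed either, because the functions $P_j/(e^L-1)$ are never integrated over $D$ one at a time: only the integrands of the MZV's in the formula are. The results of \cite{HMM,Ka,HS} are more general than CSF, and we do not reprove them.

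\end{document}
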